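\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof for rainbow cycles in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an edge-colored graph $H$, let $\delta^c(H)$ be the least number of colors seen at a vertex. Czygrinow and Parvatikar proved that if $H$ is triangle-free, has large order $n$, and satisfies $\delta^c(H)\geq (n+7)/5$, then $H$ has a rainbow cycle of length four. We give a short, self-contained proof that does not use the regularity lemma. For fixed $k$ and large $n$, the same argument finds a rainbow cycle of length $4k$ as soon as $\delta^c(H)>n/5+2$. This lowers their bound $n/5+3$, and it is best possible when $k\equiv 2\pmod 5$.
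\end{abstract}

\section{Introduction}
Let $H$ be a graph of order $n$ in which every edge $xy$ has a color $c(xy)$. A subgraph is \emph{rainbow} if no color is repeated on it. The \emph{color-degree} of a vertex counts the distinct colors on its edges, and $\delta^c(H)$ is the smallest color-degree in $H$. By a theorem of H.~Li \cite{Li} and of Li, Ning, Xu and Zhang \cite{LNXZ}, the condition $\delta^c(H)\geq (n+1)/2$ forces a rainbow triangle. Czygrinow, Molla, Nagle and Oursler \cite{CMNO-even,CMNO-odd} showed that, for large $n$, it forces a rainbow cycle of any fixed odd length, while $(n+5)/3$ suffices for any fixed even length.

Less is needed when $H$ is triangle-free. \v{C}ada et al.\ \cite{Cada} found a rainbow $C_4$ when $\delta^c(H)>n/3+1$, and Ding et al.\ \cite{Ding} obtained the right leading term.

\begin{theorem}[Ding et al.]
Every edge-colored triangle-free graph $H$ of order $n$ with $\delta^c(H)>n/5+3\sqrt n$ has a rainbow $C_4$.
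\end{theorem}

Czygrinow and Parvatikar \cite{CP} then determined the exact bound. Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[Czygrinow and Parvatikar]\label{thm-C4}
For all sufficiently large $n$, every edge-colored triangle-free graph $H$ of order $n$ with $\delta^c(H)\geq (n+7)/5$ has a rainbow $C_4$.
\end{theorem}

The bound cannot be replaced by $(n+6)/5$ \cite[Example 1.3]{CP}. In the same paper it is shown that $\delta^c(H)>n/5+3$ forces a rainbow $C_{4k}$. A few additional lines of our argument give a stronger statement.

\begin{theorem}\label{thm-4k}
Let $k\geq 1$. For all sufficiently large $n$, every edge-colored triangle-free graph $H$ of order $n$ with $\delta^c(H)>n/5+2$ has a rainbow $C_{4k}$.
\end{theorem}

The next example shows that Theorem \ref{thm-4k} is tight for $k\equiv 2\pmod 5$. In particular, the hypothesis of Theorem \ref{thm-C4} does not force a rainbow $C_8$, as was suspected in \cite{CP}.

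\begin{example}
Let $t\geq 2$ and $n=5t$, and let $(\alpha_0,\dots,\alpha_4)=(\alpha,\beta,\alpha,\beta,\gamma)$, where $\alpha,\beta,\gamma$ are three non-numerical colors. On the vertex set $\mathbb Z_5\times\{1,\dots,t\}$, join $(i,a)$ to $(i+1,b)$ for all $i,a,b$. Color this edge $b$ if $a\neq b$, and $\alpha_i$ if $a=b$. The graph is triangle-free and every color-degree is $t+2=n/5+2$.

Consider a rainbow cycle of length $\ell\geq 4$. Its numerical edges cut it into equally many paths, on each of which the second coordinate is constant. Each numerical edge takes its color from the path containing its end $(i+1,b)$. No two take it from the same path, so they all run the same way around the cycle. Hence the cycle can be traversed so that the first coordinate increases at all but $s\leq 3$ steps, and $\ell\equiv 2s\pmod 5$. This excludes $\ell\equiv 3\pmod 5$.
\end{example}

As in \cite{CMNO-even,CP}, we first show that a counterexample resembles a blow-up of a directed five-cycle, and then count exactly. We also borrow from \cite{CP} the double counting in Lemma \ref{lem-indegree}, the rainbow connectors of Lemmas \ref{lem-connector} and \ref{lem-pointing}, the idea of special edges, and the use of the pigeonhole principle in the last step. Everything we need is proved below.

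The savings come from three changes. An eigenvalue inequality replaces the regularity lemma. One estimate for paths of length two, together with a shortest odd cycle, replaces the case analysis that produces the five-cycle. Finally, we show that almost all special edges use boundedly many colors, and then a comparison with five fixed vertices controls them. This replaces most of the extremal analysis in \cite{CP}.

Section \ref{sec-prelim} passes from $H$ to a digraph. Section \ref{sec-nonext} rules out the non-extremal case, and Section \ref{sec-ext} treats the extremal case and proves both theorems.

\section{Preliminaries}\label{sec-prelim}
Fix $k\geq 1$ and let $\ell:=4k$; for Theorem \ref{thm-C4} take $k=1$. If one of the two theorems fails, there is a sequence of counterexamples $H$ of order $n\to\infty$, which we fix. Each $H$ is triangle-free and has no rainbow $C_\ell$. Put
\[ m:=n/5,\qquad r:=\delta^c(H)-1 .\]
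The hypothesis of Theorem \ref{thm-C4} reads $n\leq 5r-2$, and that of Theorem \ref{thm-4k} reads $n<5r-5$. In both cases $r>m$.

We always take $n$ large. The symbols $o(\cdot)$ and $O(\cdot)$ refer to the sequence, and the bounds they denote are uniform over the vertices in question. \emph{Almost all} vertices of a set means all but $o(n)$ of them, and $A\approx B$ means $|A\triangle B|=o(n)$. We often use Markov's inequality in the following form: if non-negative numbers attached to the vertices have sum $o(n^{a+1})$, then almost all of them are $o(n^a)$.

Following \cite{CMNO-even}, choose at every vertex $\lceil m\rceil$ edges of distinct colors and direct them away from that vertex. Call the resulting digraph $D$; an edge may be chosen at both ends. Arcs keep their colors. We write $N^\pm(v)$ for the out- and in-neighborhoods in $D$, and $d^\pm(v)$ for their sizes. For vertices $x,y$ let
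\[ p(x,y):=|N^+(x)\cap N^-(y)|,\qquad q(x,y):=|\{z\in N^+(x)\cap N^+(y): c(xz)\neq c(yz)\}| .\]

\begin{lemma}\label{lem-count}
\begin{itemize}
\item[(a)] Only $o(n^2)$ pairs of vertices are joined by arcs in both directions.
\item[(b)] $\sum_{x,y}\min\{p(x,y),p(y,x)\}=o(n^3)$.
\item[(c)] $\sum_{x,y}q(x,y)=o(n^3)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix an orientation of $C_\ell$. Call a closed walk of length $\ell$ in $D$ \emph{admissible} if it follows this orientation and, at each sink, the two entering arcs have different colors. We claim that there are $O(n^{\ell-1})$ admissible walks. Only $O(n^{\ell-1})$ walks repeat a vertex. Any other admissible walk is a cycle of $H$, so two of its arcs $e,f$ have the same color. Their heads differ, so we may name them so that the head of $f$ is not an end of $e$. The arcs leaving a vertex have distinct colors, so this head is determined by the positions of $e,f$ and the other $\ell-1$ vertices. The claim follows.

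A symmetric $n\times n$ matrix $M$ whose entries sum to $S\geq 0$ has an eigenvalue at least $S/n$. Hence $(S/n)^t\leq \operatorname{tr}M^t$ for even $t$. For (a), let $M$ be the adjacency matrix of the pairs in question and let $t=\ell$. For (b) and (c), let the entries of $M$ be the summands and let $t=\ell/2$. In each case $\operatorname{tr}M^t$ is at most the number of admissible walks, for the cyclic orientation in (a) and (b) and for the alternating orientation in (c). Thus $S=O(n^{2-1/\ell})$ in (a), and $S=O(n^{3-2/\ell})$ in (b) and (c).
\end{proof}

Delete all pairs of opposite arcs. By (a), almost every vertex loses $o(n)$ arcs; delete the other vertices. From now on $D$ denotes what remains. It is an oriented graph on $n-o(n)$ vertices in which all out-degrees are $m+o(n)$, and it still satisfies (b) and (c). By (b), the number of directed four-cycles in $D$ is at most $\sum_{x,y}p(x,y)p(y,x)=o(n^4)$.

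\section{The Non-extremal Case}\label{sec-nonext}
We show that $H$ must be close to a blow-up of a five-cycle in which each edge takes its color from its later end. The first part deals with in-degrees, and the second finds the five classes.

\subsection{Part 1}
The following lemma adapts the argument of \cite[Section 3.1]{CP} to a digraph with few directed four-cycles.

\begin{lemma}\label{lem-indegree}
Almost every vertex of $D$ has in-degree $m+o(n)$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. For all but $o(n^2)$ arcs $uv$, the arc lies on $o(n^2)$ directed four-cycles and the vertex $v$ lies on $o(n^3)$. We first show that such an arc satisfies
\begin{equation}\label{eq-arc}
d^-(u)+d^-(v)\leq 2m+2\epsilon n+o(n).
\end{equation}
Let $A_0:=N^-(u)$, $B_0:=N^+(u)$, $A_1:=N^-(v)$, $B_1:=N^+(v)$, and let $C$ be the rest of $V(D)$. As $H$ is triangle-free, these five sets are disjoint, and $A_0\cup B_0$ and $A_1\cup B_1$ are independent. So it is enough to show that $|C|\geq m-2\epsilon n-o(n)$.

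Let $W_0$ be the set of vertices of $B_0$ with at most $\epsilon n$ out-neighbors in $A_1$. An arc from $B_1$ to $A_0$ lies on a directed four-cycle through $uv$. An arc from $B_1$ to $B_0\setminus W_0$ lies on more than $\epsilon n$ directed four-cycles through $v$. Hence there are $o(n^2)$ arcs of these two kinds, and the set $W_1$ of vertices of $B_1$ that send at most $\epsilon n$ of them satisfies $W_1\approx B_1$. Consequently, every $w\in W_i$ has at least $m-\epsilon n-o(n)$ out-neighbors in $W_{1-i}\cup C$.

If the bipartite digraph $F:=D[W_0\cup W_1]$ has no arc, then any vertex of $W_1$ shows that $C$ is large enough. Otherwise, since both sides of $F$ have at most $m+o(n)$ vertices,
\[ \sum_{xy\in E(F)}\bigl(d_F^+(x)+d_F^+(y)\bigr)=\sum_{w}d_F^+(w)\bigl(d_F^+(w)+d_F^-(w)\bigr)\leq (m+o(n))\,|E(F)| .\]
Thus some arc $xy$ of $F$ has $d_F^+(x)+d_F^+(y)\leq m+o(n)$. As $x$ and $y$ have no common neighbor, $|C|\geq 2(m-\epsilon n)-m-o(n)$. This proves (\ref{eq-arc}).

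Now sum $d^-(u)+d^-(v)$ over all $mn+o(n^2)$ arcs. The sum equals $\sum_w d^-(w)(d^+(w)+d^-(w))$, so (\ref{eq-arc}) gives $\sum_w d^-(w)^2\leq m^2n+\epsilon n^3+o(n^3)$. The average in-degree is $m+o(n)$ and $\epsilon$ is arbitrary, so $\sum_w(d^-(w)-m)^2=o(n^3)$.
\end{proof}

\subsection{Part 2}
Delete the exceptional vertices of Lemma \ref{lem-indegree}, so that all in- and out-degrees in $D$ are $m+o(n)$. Let $G$ be the underlying graph of $D$.

\begin{lemma}\label{lem-paths}
Let $X,Y\subseteq V(D)$, and suppose that each vertex of $X$ has almost all of its $G$-neighbors in $Y$. Then at most $\frac12|X|^2(|Y|-2m)+o(n^3)$ directed paths of length two have both ends in $X$.
\end{lemma}
\begin{proof}
Let $x,x'\in X$. The sets $N^-(x)$ and $N^+(x')$ have $p(x',x)$ common vertices, and both are disjoint from $N^+(x)\cap N^-(x')$. Hence $2m-p(x',x)+p(x,x')\leq |Y|+o(n)$. By symmetry,
\[ p(x,x')+p(x',x)\leq |Y|-2m+2\min\{p(x,x'),p(x',x)\}+o(n).\]
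Sum over all $x,x'\in X$ and use Lemma \ref{lem-count}(b).
\end{proof}

From here on, indices of classes are taken modulo five.

\begin{lemma}\label{lem-structure}
There are disjoint sets $T_0,\dots,T_4$, each of size $m+o(n)$, and a color $c_x$ for each $x\in T:=\bigcup_i T_i$, such that the following holds. Write $v\to x$ when $x\in T$ and $vx$ is an edge of $H$ of color $c_x$. Then for every $i$:
\begin{itemize}
\item[(a)] each $x\in T_i$ satisfies $w\to x$ for almost all $w\in T_{i-1}$, and $x\to z$ for almost all $z\in T_{i+1}$;
\item[(b)] the colors $c_x$ with $x\in T_i$ are distinct.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $G$ is bipartite, with sides $X,Y$ and $|Y|\leq |X|$. Then $2m-o(n)\leq |Y|\leq 5m/2$, so $|X|\leq 3m+o(n)$. There are $|X|m^2+o(n^3)$ directed paths of length two with both ends in $X$, whereas Lemma \ref{lem-paths} allows only $\frac14|X|^2m+o(n^3)\leq\frac34|X|m^2+o(n^3)$. So $G$ is not bipartite.

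As in the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, take a shortest odd cycle of $G$, of length $t\geq 5$. It has no chord. No vertex outside it has three neighbors on it, for these would cut it into three paths of length at least two, and one of them would have odd length at most $t-4$. Summing the degrees along the cycle gives $t(2m-o(n))\leq 2n$. Hence $t=5$, and almost every vertex has exactly two neighbors on the cycle.

Let the cycle be $x_0\dots x_4$, and let $U_i$ be the set of common $G$-neighbors of $x_{i-1}$ and $x_{i+1}$. These sets are disjoint and cover almost all vertices. The degree of $x_i$ gives $|U_{i-1}|+|U_{i+1}|=2m+o(n)$ for each $i$, so $|U_i|=m+o(n)$. A vertex $z\in U_i$ shares a neighbor with every vertex of $U_{i-2}\cup U_i\cup U_{i+2}$, and therefore $N_G(z)\approx U_{i-1}\cup U_{i+1}$.

Apply Lemma \ref{lem-paths} with $X=U_{i-1}$ and $Y=U_{i-2}\cup U_i$. It gives
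\[ \sum_{z\in U_i}|N^-(z)\cap U_{i-1}|\cdot|N^+(z)\cap U_{i-1}|=o(n^3),\]
so for almost every $z\in U_i$ one of the two factors is $o(n)$. Such a vertex is either \emph{forward}, with $N^-(z)\approx U_{i-1}$ and $N^+(z)\approx U_{i+1}$, or \emph{backward}, with the two sets exchanged. Reversing the indices if necessary, we may assume that a third of the vertices of $U_0$ are forward. If linearly many vertices of $U_i$ were forward and linearly many of $U_{i+1}$ were backward, two of them would be joined by opposite arcs. Going once around the cycle, we conclude that almost all vertices are forward.

Let $c_z$ be a most frequent color on the arcs entering $z$, and call the other arcs entering $z$ \emph{stray}. If there are $h(z)$ of them, then each arc entering $z$ differs in color from at least $h(z)$ others. So $\sum_z h(z)d^-(z)=o(n^3)$ by Lemma \ref{lem-count}(c), and there are $o(n^2)$ stray arcs. Thus almost every vertex meets only $o(n)$ stray arcs. Let $T_i$ consist of the forward vertices of $U_i$ with this property. Then (a) holds. Any two vertices of $T_i$ receive non-stray arcs from a common vertex, which gives (b).
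\end{proof}

\section{The Extremal Case}\label{sec-ext}
We now forget $D$ and work in $H$, with the sets $T_i$ and the relation $\to$ of Lemma \ref{lem-structure}. We call $c_x$ the \emph{label} of $x\in T$. When building a cycle, we call a vertex of $T$ \emph{fresh} if it has not been used and its label differs from all colors and labels used so far. By Lemma \ref{lem-structure}(b), all but $O(1)$ vertices of $T$ are fresh.

\subsection{Initial Observations}
Since $H$ is triangle-free, Lemma \ref{lem-structure}(a) immediately gives the following.

\begin{fact}\label{fact-triangle}
A vertex with a neighbor in $T_i$ has only $o(n)$ neighbors in $T_{i-1}\cup T_{i+1}$. Consequently, every vertex has at most $2m+o(n)$ neighbors in $T$, and the edges inside $T$ join consecutive classes.
\end{fact}

\begin{lemma}\label{lem-connector}
If $xyx'$ is a path with $x\in T_i$ and $x'\in T_i\cup T_{i+2}$, then the colors $c_x$, $c(xy)$, $c(yx')$, $c_{x'}$ are not all distinct.
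\end{lemma}
\begin{proof}
Suppose they are. Prolong the path $2k-2$ times at each end, always continuing from an end $u\in T_j$ to a fresh $w\in T_{j-1}$ with $w\to u$. The edge colors and the labels of the two ends stay distinct. We obtain a path of length $\ell-2$ with ends $u\in T_j$ and $u'\in T_j\cup T_{j+2}$, for some $j$. If $u'\in T_j$, close it with a fresh $w\in T_{j-1}$ such that $w\to u$ and $w\to u'$. Otherwise, close it with a fresh $w\in T_{j+1}$ such that $u\to w\to u'$. Either way we get a rainbow $C_\ell$.
\end{proof}

The next lemma applies to every vertex of $H$, including those deleted earlier.

\begin{lemma}\label{lem-pointing}
Let $y\in V(H)$. For each $i$, all but at most two of the edges $xy$ with $x\in T_i$ and $c(xy)\neq c_x$ have the same color. Consequently, $y\to x$ for at least $m-o(n)$ vertices $x\in T$.
\end{lemma}
\begin{proof}
Let $X\subseteq T_i$ be the set of ends of these edges. The labels in $X$ are distinct, so some $x\in X$ has a label that occurs on at most one of these $|X|$ edges. Then all but at most two vertices $x'\in X\setminus\{x\}$ satisfy $c(x'y)\neq c_x$ and $c_{x'}\neq c(xy)$. For these, Lemma \ref{lem-connector} gives $c(x'y)=c(xy)$. The last statement follows because $y$ sees more than $m$ colors and $|V(H)\setminus T|=o(n)$.
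\end{proof}

\begin{defn}
Let $V_{i+1}$ be the set of vertices of $H$ that have a neighbor in $T_i$ and none in $T_{i-2}$. For $x\in T_i$, an edge $xy$ is \emph{special at $x$} if $c(xy)\neq c_x$ and $y\notin V_{i+1}$.
\end{defn}

By Fact \ref{fact-triangle}, $T_i\subseteq V_i$. The sets $V_i$ are disjoint. Indeed, $V_{i+1}\cap V_{i+3}=\emptyset$ by definition. Also, a vertex with neighbors in both $T_i$ and $T_{i+1}$ has only $o(n)$ neighbors in $T\setminus T_{i-2}$. By Lemma \ref{lem-pointing} it has a neighbor in $T_{i-2}$, so $V_{i+1}\cap V_{i+2}=\emptyset$.

Let $xy$ be special at $x\in T_i$. Then $y$ has neighbors in both $T_i$ and $T_{i-2}$, so it has only $o(n)$ neighbors in the other three classes. Call $xy$ \emph{long} if $y\to z$ for at least $\sqrt n$ vertices $z\in T_{i-2}$, and \emph{short} otherwise. By Lemma \ref{lem-pointing},
\begin{equation}\label{eq-short}
\text{if $xy$ is short, then $y\to x'$ for almost all $x'\in T_i$.}
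\end{equation}

\begin{lemma}\label{lem-K}
There is a set $K$ of $O(1)$ colors such that, for almost every $x\in T$, all special edges at $x$ have their color in $K$.
\end{lemma}
\begin{proof}
It is enough to consider one class $T_i$. Say that a special edge $xy$ at $x\in T_i$ \emph{blocks} $x'\in T_i$ if $c_{x'}=c(xy)$, or if $xy$ is short and $y\not\to x'$. By (\ref{eq-short}), each special edge blocks $o(n)$ vertices. At every $x\in T_i$ select as many special edges of distinct colors as possible, up to a limit of $3k$. Two vertices of $T_i$ \emph{conflict} if an edge selected at one of them blocks the other. There are $o(n^2)$ conflicting pairs, so almost every vertex is in $o(n)$ conflicts. Discard the other vertices.

Among the remaining vertices choose distinct, pairwise non-conflicting $x_1,\dots,x_s$, and an edge $x_ay_a$ selected at each $x_a$, so that these edges have distinct colors and $s\leq 3k$ is as large as possible.

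Suppose that $s<3k$. Almost every $x\in T_i$ is a remaining vertex that neither equals nor conflicts with any $x_a$. By maximality, the edges selected at such an $x$ use only the $s$ colors $c(x_ay_a)$. The limit $3k$ was therefore not reached at $x$, so no special edge at $x$ has any other color. We put these $s$ colors in $K$.

Suppose that $s=3k$. The $6k$ colors $c_{x_a}$ and $c(x_ay_a)$ are distinct, so the vertices $y_a$ are distinct by Lemma \ref{lem-connector}. They lie outside $T_i$, which is independent. After renumbering, either the first $2k$ chosen edges are short or the first $k$ are long. In the first case $y_a\to x_b$ for $a\leq 2k$ and $b\neq a$, so $x_1y_1x_2y_2\dots x_{2k}y_{2k}$ is a rainbow $C_\ell$. In the second case, for $a=1,\dots,k$ choose fresh $z_a\in T_{i-2}$ and $w_a\in T_{i-1}$ with $y_a\to z_a\to w_a\to x_{a+1}$, reading $x_{k+1}$ as $x_1$. Then $x_1y_1z_1w_1\dots x_ky_kz_kw_k$ is a rainbow $C_\ell$. Both cases are impossible.
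\end{proof}

\begin{lemma}\label{lem-matching}
There are a set $L$ of $O(1)$ vertices and subsets $T_i'\subseteq T_i$ with $T_i'\approx T_i$ such that, for each $i$, the edges $xy$ that are special at some $x\in T_i'$ and have $y\notin L$ form a matching.
\end{lemma}
\begin{proof}
For each $j$ fix $w_j\in T_j$ whose label is not in $K$ and whose special edges all have their color in $K$. For each color at $w_j$ outside $K\cup\{c_{w_j}\}$, pick one edge of that color at $w_j$. Let $F_j$ be the set of the other ends of these edges. None of the edges is special, so $F_j\subseteq V_{j+1}$, and $|F_j|\geq r-|K|$. Hence $L:=V(H)\setminus\bigcup_jF_j$ has at most $n-5r+5|K|\leq 5|K|$ vertices.

Let $T_i'$ consist of those $x\in T_i$ that are adjacent to $w_{i-1}$ and $w_{i+1}$, have a label different from that of $w_{i-2}$, and have all their special edges colored from $K$. Let $xy$ be special at $x\in T_i'$, with $y\in F_j$. Then $j\neq i$ because $y\notin V_{i+1}$, and $j\neq i\pm1$ because $xyw_j$ is not a triangle. Also $j\neq i+2$, because no vertex of $V_{i+3}$ has a neighbor in $T_i$. So $j=i-2$.

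Write $w:=w_{i-2}$ and apply Lemma \ref{lem-connector} to the path $wyx$. The color $c(xy)$ is in $K$, while $c_w$ and $c(wy)$ are not. Moreover $c_w\neq c(wy)$, $c_w\neq c_x$ and $c_x\neq c(xy)$. The only possible coincidence is $c(wy)=c_x$, and this equation lets each of $x\in T_i'$ and $y\in F_{i-2}$ determine the other.
\end{proof}

\subsection{Rainbow cycles of length $4k$}
\begin{proof}[Proof of Theorem \ref{thm-4k}]
For $x\in T$, let $e(x)$ be the number of neighbors $y\in L$ of $x$ with $c(xy)\neq c_x$. If $x\in T_i'$, then by Lemma \ref{lem-matching}
\[ r\leq |V_{i+1}\setminus L|+1+e(x).\]
Each $y\in L$ has at most $2m+o(n)$ neighbors $x\in T$, and $y\to x$ for at least $m-o(n)$ of them. So $\sum_{x\in T}e(x)\leq |L|m+o(n)$. Average the displayed inequality over $x\in T_i'$ and sum over $i$. This gives $5r\leq (n-|L|)+5+|L|+o(1)$. Hence $n\geq 5r-5$, contrary to the hypothesis.
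\end{proof}

\subsection{Rainbow cycles of length four}
Now let $k=1$ and $n\leq 5r-2$. There is one more way to close a cycle.

\begin{obs}\label{obs-close}
Let $xyz$ be a path. Suppose that $x$ is joined to almost all of $T_j$ by edges of one color $\beta$, and that $z\to w$ for almost all $w\in T_j$. Then $\beta$, $c(xy)$, $c(yz)$ are not all distinct.
\end{obs}

Otherwise a fresh $w\in T_j$ with $z\to w$ and $c(wx)=\beta$ completes a rainbow $C_4$.

Let $xy$ be special at $x\in T_i$. By Observation \ref{obs-close}, every edge from $y$ to $T_{i-2}$ has color $c_x$ or $c(xy)$. So $y\to z$ for at most two $z\in T_{i-2}$, and \emph{all special edges are short}. By (\ref{eq-short}), each vertex of $L$ is then an end of special edges at only $o(n)$ vertices of $T_i$. Removing these vertices from $T_i'$, we may assume that \emph{all} special edges at vertices of $T_i'$ form a matching and have their colors in $K$. Thus every $x\in T_i'$ sees at least $r-1$ colors other than $c_x$ on its edges to $V_{i+1}$. In particular,
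\begin{equation}\label{eq-size}
|V_i|\geq r-1\quad\text{for every } i.
\end{equation}

Call $x\in T_i$ \emph{deficient} if it sees fewer than $r$ colors other than $c_x$ on its edges to $V_{i+1}$. Let $X_i$ be the set of deficient vertices of $T_i$.

\begin{lemma}\label{lem-deficient}
For every $i$, $|X_i|+|X_{i-1}|\leq m+o(n)$.
\end{lemma}
\begin{proof}
Every $x\in X_i\cap T_i'$ has a special edge $xy$, and distinct $x$ give distinct $y$. So for almost all $x\in X_i$ we have $y\in T$ and $c_y\notin K$. Such a $y$ has neighbors in $T_i$ and $T_{i-2}$, and hence lies in $T_{i-1}$. It is enough to show that it is not deficient.

The color $c_y$ occurs on edges from $y$ to $T_{i-2}$, so it is $c_x$ or $c(xy)$. As $c(xy)\in K$, we have $c_y=c_x$. Let $yz$ be special at $y$. By (\ref{eq-short}), $z\to w$ for almost all $w\in T_{i-1}$. Since $c(yz)\neq c_y=c_x$, Observation \ref{obs-close} gives $c(yz)=c(xy)$, and this color occurs on the edge from $y$ to $x\in V_i$. So every color at $y$ other than $c_y$ occurs on an edge to $V_i$, as required.
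\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C4}]
If $|V_{i+1}|=r-1$, then $X_i=T_i$. By Lemma \ref{lem-deficient}, both $X_{i-1}$ and $X_{i+1}$ then have size $o(n)$, and in particular $|V_{i+2}|\geq r$. So no two consecutive sets $V_i$ have size $r-1$. In view of (\ref{eq-size}) and $n\leq 5r-2$, the sets $V_i$ partition $V(H)$, and after rotating the indices
\[ |V_1|=|V_3|=r-1,\qquad |V_0|=|V_2|=|V_4|=r .\]
It follows that $X_1$, $X_3$ and $X_4$ have size $o(n)$. Therefore, for every $i$,
\begin{equation}\label{eq-full}
\text{almost every $x\in T_i$ is joined to all of $V_{i+1}$, in distinct colors other than $c_x$.}
\end{equation}
For $i=1,3,4$ this holds at each vertex that is not deficient, and for $i=0,2$ it holds at each vertex of $T_i'$.

Let $y\in V_{i+1}$. By (\ref{eq-full}), $y$ is adjacent to almost all of $T_i$, but $y\to x$ for only $o(n)$ vertices $x\in T_i$. It has no neighbor in $T_{i\pm1}$ by Fact \ref{fact-triangle}, and none in $T_{i-2}$ by definition. So Lemma \ref{lem-pointing} gives $y\to z$ for almost all $z\in T_{i+2}$. Thus each vertex of $V_j$ is adjacent to almost all of $T_{j-1}\cup T_{j+1}$. As $H$ is triangle-free, all its edges join consecutive sets $V_j$.

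By (\ref{eq-full}) and Lemma \ref{lem-pointing}, each $x\in V_2$ is joined to almost all of $T_1$ in a single color $a(x)$, and by (\ref{eq-full}) these $r$ colors are distinct. Each $y\in V_1$ sees at least $r+1$ colors and $|V_2|=r$. So $y$ has an edge $yz_y$, with $z_y\in V_0$, whose color $b(y)$ does not occur between $y$ and $V_2$.

Let $x\in V_2$. Since $x$ sees at least $r+1$ colors and $|V_3|=r-1$, it has a neighbor $y\in V_1$ with $c(xy)\neq a(x)$. Also $c(xy)\neq b(y)$, by the choice of $b(y)$. Observation \ref{obs-close}, applied to the path $xyz_y$ and the class $T_1$, now gives $a(x)=b(y)$. So the $r$ distinct colors $a(x)$ all occur among the $r-1$ colors $b(y)$, a contradiction.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AES} B.~Andr\'asfai, P.~Erd\H{o}s, and V.~T.~S\'os, \emph{On the connection between chromatic number, maximal clique and minimal degree of a graph}, Discrete Math., 8 (1974), pp.~205--218.

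\bibitem{Cada} R.~\v{C}ada, A.~Kaneko, Z.~Ryj\'a\v{c}ek, and K.~Yoshimoto, \emph{Rainbow cycles in edge-colored graphs}, Discrete Math., 339 (2016), pp.~1387--1392.

\bibitem{CMNO-even} A.~Czygrinow, T.~Molla, B.~Nagle, and R.~Oursler, \emph{On even rainbow or nontriangular directed cycles}, arXiv:1912.02049.

\bibitem{CMNO-odd} A.~Czygrinow, T.~Molla, B.~Nagle, and R.~Oursler, \emph{On odd rainbow cycles in edge-colored graphs}, arXiv:1910.03745.

\bibitem{CP} A.~Czygrinow and S.~Parvatikar, \emph{Rainbow cycles in triangle-free graphs}, arXiv:2606.14097.

\bibitem{Ding} L.~Ding, J.~Hu, G.~Wang, and D.~Yang, \emph{Properly colored short cycles in edge-colored graphs}, arXiv:1911.01555.

\bibitem{LNXZ} B.~Li, B.~Ning, C.~Xu, and S.~Zhang, \emph{Rainbow triangles in edge-colored graphs}, European J. Combin., 36 (2014), pp.~453--459.

\bibitem{Li} H.~Li, \emph{Rainbow $C_3$'s and $C_4$'s in edge-colored graphs}, Discrete Math., 313 (2013), pp.~1893--1896.
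\end{thebibliography}

\end{document}
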